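# Smooth simplices compute the classifying space of every closed group of diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh and Tanaka proved that the category of smooth simplices in $BG$ localizes to the homotopy type of $BG$, assuming that $G$ has the same smooth and continuous homotopy groups. We remove this assumption for every closed subgroup of the diffeomorphism group of a compact manifold, and for every closed group of compactly supported diffeomorphisms. No manifold structure or local connectedness is required. The main step is a parametrized analogue of Yamabe's theorem, proved by a Nash–Moser iteration carried out inside the subgroup. The result fails for non-closed subgroups and in finite differentiability.

## 1. Introduction

### Previous results

For a diffeological space $X$, let $\operatorname{Sing}^\infty X$ be the simplicial set of smooth maps to $X$ from the extended simplices $\mathbb A^k=\{t\in\mathbb R^{k+1}:\sum t_i=1\}$. Let $\operatorname{Simp}(X)$ be the category of these maps and their face inclusions.

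Suppose $G$ is both a topological and a diffeological group, and that its smooth simplices are continuous. Let $BG$ be its Milnor classifying space, with the diffeology of [CW]. The main theorem of Oh and Tanaka [OT, Theorem 1.1] is the following.

> Assume that
> $$\operatorname{Sing}^\infty G\to\operatorname{Sing}G\ \text{ is a homotopy equivalence.}\tag{$*$}$$
> Then the $\infty$-categorical localization of $\operatorname{Simp}(BG)$ at all morphisms is equivalent to $\operatorname{Sing}BG$.

Thus invariants of smooth bundles over simplices yield homotopy-coherent actions of the topological group $G$. Oh and Tanaka verify $(*)$ for the full diffeomorphism group of a compact manifold and for the automorphism group of a Liouville sector.

The most general criterion I know for $(*)$ is Kihara's. By [K1, Theorem 1.11] and [K2, Theorem 1.1], it holds for smoothly locally contractible diffeological spaces with their $D$-topology, the final topology of the plots. This covers infinite-dimensional Lie groups; see also Wockel [W].

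This criterion does not settle the case of automorphism groups of general geometric structures. Lie group structures are known for special classes of foliations [MNR] and Poisson structures [S]. But Mărcuț [Ma] showed that the stabilizer of a Poisson structure, or of a function, on a closed surface need not even be locally path-connected.

For subgroups with no assumed local structure there are two classical precedents. Yamabe [Y] proved that path-connected subgroups of finite-dimensional Lie groups are Lie subgroups. Banaszczyk [B] proved that closed additive subgroups of nuclear spaces are weakly closed, so the path-connected ones are linear subspaces. Both conclusions fail in Hilbert space, by Hofmann's example $L^2([0,1],\mathbb Z)$ [N, §IV.3].

### New results

Let $M$ be a second countable smooth manifold, possibly noncompact and possibly with boundary or corners. Give the group $\operatorname{Diff}_c(M)$ of compactly supported diffeomorphisms the Whitney $C^\infty$ topology. It is a topological group.

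For compact $Z\subset M$, let $\operatorname{Diff}_Z(M)$ be the subgroup fixing $M\setminus Z$ pointwise. It carries the usual $C^\infty$ topology, and every compact subset of $\operatorname{Diff}_c(M)$ lies in some $\operatorname{Diff}_Z(M)$. A family of diffeomorphisms is *smooth* if it is jointly smooth and lies in some $\operatorname{Diff}_Z(M)$ locally in the parameter. Subgroups carry the induced topology and diffeology.

We call a subgroup $H$ *closed* if $H_Z=H\cap\operatorname{Diff}_Z(M)$ is closed in $\operatorname{Diff}_Z(M)$ for every $Z$. For compact $M$, all these are the usual notions.

**Theorem A.** *Every closed subgroup $H\subset\operatorname{Diff}_c(M)$ satisfies $(*)$. Hence, with no further hypothesis,*
$$\operatorname{Simp}(BH)[\text{all}^{-1}]\simeq\operatorname{Sing}BH.$$
*In particular, every functor from $\operatorname{Simp}(BH)$ to an $\infty$-category that inverts all morphisms defines a homotopy-coherent action of the topological group $H$.*

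The theorem applies to the stabilizer of any collection of tensor fields, foliations, closed subsets and smooth maps, and to every centralizer. To my knowledge, even its assertion about $\pi_0$ is new. It follows from a local statement that is uniform in the subgroup.

**Theorem B.** *For each compact $Z\subset M$ there is an identity neighbourhood $U\subset\operatorname{Diff}_Z(M)$ with the following property. Let $H$ be any closed subgroup, and let $K\subset H\cap U$ be compact, path-connected and contain $1$. Then there are smooth paths $p_h:[0,1]\to H_Z$, for $h\in K$, with*
$$p_h(0)=1,\qquad p_h(1)=h,\qquad p_1\equiv1,$$
*which depend continuously on $h$ in the $C^\infty$ topology on $[0,1]\times M$.*

**Corollary C.** *Let $H$ be closed.*

1. *Every continuous path in $H$ is homotopic in $H$, relative to its endpoints, to a smooth isotopy.*
2. *Every topological principal $H$-bundle over a smooth manifold has a smooth structure, unique up to isomorphism.*

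Section 7 shows that closedness and infinite differentiability are both needed.

We do not treat noncompact supports, so the Liouville example of [OT], with the topology used there, is not a special case. We do cover all closed groups of symplectomorphisms of an ideal Liouville domain, since these are closed groups of diffeomorphisms of a compact manifold with boundary.

### Method

A continuous path in $H$ cannot be smoothed by convolution without leaving $H$. We therefore use only products, inverses and limits.

Section 2 shows that, in a $d$-dimensional projection, convex combinations of points of a path-connected set can be imitated continuously by words of length polynomial in $d$. Smooth functions have finite-dimensional approximations with errors smaller than any power of the dimension. Together these facts let us factor a small family in $H$ into nearly equal parts. Iterating the factorization produces a time-dependent vector field.

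Extracting vector fields as limit directions follows Yamabe, and the role of nuclearity was suggested by Banaszczyk's theorem. We also use the Borsuk–Ulam halving argument of Hobby–Rice [HR] and Stromquist–Woodall [SW], a determinant argument familiar as the elliptical potential lemma, and the Nash–Moser interpolation scheme [Ha].

## 2. Imitating convex combinations by short words

For a subset $A$ of a group, $A^L$ denotes the set of products of $L$ elements of $A$.

**Lemma 1.** *There is an absolute constant $c$ with the following property. Let $\Gamma$ be a topological group and $\pi:\Gamma\to\mathbb R^d$ a continuous homomorphism, with $d\ge1$. Let $A\subset\Gamma$ be compact and path-connected, with $1\in A=A^{-1}$. Let $\mathcal C$ be the convex hull of $\pi(A)$.*

*For every $0<\eta\le1$ there are a positive integer $L\le c(d/\eta)^{21}$ and a continuous map $s:\mathcal C\to A^L$ such that*
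$$s(0)=1,\qquad \pi(s(y))-y\in\eta\,\mathcal C\quad\text{for all }y\in\mathcal C.$$

The bound on $L$ does not depend on how irregular the paths in $A$ are.

*Proof.* If $\pi(A)=\{0\}$, take $s\equiv1$. Otherwise replace $\Gamma$ by the subgroup generated by $A$, and $\mathbb R^d$ by the span of $\pi(A)$. By John's ellipsoid theorem there is a Euclidean norm $|\cdot|$ whose unit ball $\mathcal B$ satisfies
$$\mathcal B\subset\mathcal C\subset\sqrt d\,\mathcal B.$$
Let $q=2^p\ge8d$, with the integer $p$ to be chosen at the end, and put $D=dp$.

**Step 1: choosing arcs.** We choose vectors $w_1,w_2,\dots$ inductively. Given the first $j\ge0$ of them, put
$$Q_j=q^{-2}I+\sum_{i\le j}w_iw_i^{T},\qquad |y|_j^2=\langle y,Q_j^{-1}y\rangle .$$
Stop if $|y|_j\le1$ for all $y\in\pi(A)$.

Otherwise, some path in $A$ starting at $1$ has $\pi$-image of $|\cdot|_j$-diameter greater than $1$. Restrict it to an initial interval on which this diameter equals $1$, and then to an interval whose endpoints realize the diameter. We obtain a path $\alpha_{j+1}:[0,1]\to A$ such that
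$$|\pi\alpha_{j+1}(t)-\pi\alpha_{j+1}(t')|_j\le1\quad\text{for all }t,t',$$
and such that $w_{j+1}:=\pi\alpha_{j+1}(1)-\pi\alpha_{j+1}(0)$ has $|w_{j+1}|_j=1$. Note that $|w_{j+1}|\le2\sqrt d\le2D$.

We have $\det Q_{j+1}=(1+|w_{j+1}|_j^2)\det Q_j=2\det Q_j$. Bounding the determinant by the trace gives
$$2^jq^{-2d}\le(q^{-2}+4j)^d.$$
For $j=6dp$ this would give $q^6\le1+24dpq^2\le1+3q^4$, which is false. So the process stops at some $k<6D$, and then $|y|_k\le1$ on $\mathcal C$.

Put $\ell_{ji}(y)=\langle w_i,Q_j^{-1}y\rangle$ for $i\le j$. Then
$$y=q^{-2}Q_j^{-1}y+\sum_{i\le j}\ell_{ji}(y)w_i,\qquad |y|_j^2=q^{-2}|Q_j^{-1}y|^2+\sum_{i\le j}\ell_{ji}(y)^2 .$$
Consequently
$$|\ell_{ji}(y)|\le|y|_j,\qquad \Big|y-\sum_{i\le j}\ell_{ji}(y)w_i\Big|\le\frac{|y|_j}{q}.\tag{1}$$

**Step 2: dividing by $q$.** Let $\gamma:[0,1]\to\mathbb R^d$ be continuous. For $z\in S^d\subset\mathbb R^{d+1}$, put $t_0=0$ and $t_i=z_1^2+\dots+z_i^2$. The map
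$$z\longmapsto\sum_{i=1}^{d+1}\operatorname{sgn}(z_i)\big(\gamma(t_i)-\gamma(t_{i-1})\big)$$
is continuous and odd. By the Borsuk–Ulam theorem it has a zero. Thus, after at most $d$ cuts, we can select pieces of $\gamma$ whose increments sum to half the total increment.

Translate and concatenate the selected pieces, and repeat. After $p$ rounds we have at most $1+dp\le2D$ subintervals whose increments sum to $(\gamma(1)-\gamma(0))/q$.

Apply this to $\gamma=\pi\alpha_j$ and call the subintervals $[a_\mu,b_\mu]$. Define
$$\beta_j(t)=\prod_\mu\alpha_j(a_\mu)^{-1}\,\alpha_j\big(a_\mu+t(b_\mu-a_\mu)\big),\qquad \nu_j=\beta_j(1).$$
Then $\beta_j$ is a path in $A^{4D}$ starting at $1$, and
$$\pi(\nu_j)=w_j/q,\qquad |\pi\beta_j(t)|_{j-1}\le2D.\tag{2}$$

**Step 3: reaching $\nu_j$ by a path with small projection.** Put $\delta=24D^2/q$ and $\Lambda=72D^3q$. For $1\le j\le k$ we construct, inductively, paths $\sigma_j$ from $1$ to $\nu_j$ with
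$$\sigma_j(t)\in A^{j\Lambda},\qquad|\pi\sigma_j(t)|\le j\delta\qquad(0\le t\le1).\tag{3}$$

Once $\sigma_i$ has been constructed, extend it continuously to $\mathbb R$ by $\sigma_i(u)=\nu_i^{\lfloor u\rfloor}\sigma_i(u-\lfloor u\rfloor)$. Then
$$\sigma_i(u)\in A^{4D|\lfloor u\rfloor|+i\Lambda},\qquad|\pi\sigma_i(u)-uw_i/q|\le i\delta+2D/q.\tag{4}$$
*If $u$ is an integer, the term $i\Lambda$ can be omitted and the error is zero.*

To construct $\sigma_j$, define $x(t)\in\mathbb R^{j-1}$ by $x_i(t)=q\,\ell_{j-1,i}(\pi\beta_j(t))$. By (1) and (2),
$$x(0)=0,\quad |x(1)|_\infty\le1,\quad|x(t)|_\infty\le2Dq,\quad\Big|\pi\beta_j(t)-\sum_{i<j}x_i(t)\frac{w_i}q\Big|\le\frac{2D}q .$$

There is a continuous loop $\tilde x$ based at $0$ such that $|\tilde x(t)-x(t)|_\infty\le2$ and each $\tilde x(t)$ has at most one non-integer coordinate. To see this, partition $[0,1]$ so that each coordinate of $x$ oscillates by at most $1$ on each piece. At each partition time choose a lattice point within sup-distance $1$ of $x$, choosing $0$ at both ends. Join consecutive lattice points by coordinatewise monotone edge paths.

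Now set
$$\sigma_j(t)=\beta_j(t)\,\big(\sigma_1(\tilde x_1(t))\cdots\sigma_{j-1}(\tilde x_{j-1}(t))\big)^{-1}.$$
This path runs from $1$ to $\nu_j$. At each time, at most one factor in the parentheses has a non-integer argument. Hence (4) gives
$$|\pi\sigma_j(t)|\le\frac{2D}q+(j-1)\frac{4D}q+\Big((j-1)\delta+\frac{2D}q\Big)\le j\delta .$$
Since $|\tilde x_i|\le3Dq$, the word length is at most
$$4D+12(j-1)D^2q+(j-1)\Lambda\le j\Lambda .$$
This proves (3).

**Step 4: the map $s$.** For $y\in\mathcal C$, put
$$s(y)=\prod_{i=1}^k\sigma_i\big(q\,\ell_{ki}(y)\big).$$
This map is continuous and $s(0)=1$. By (1) and (4),
$$|\pi s(y)-y|\le\frac1q+k\Big(k\delta+\frac{2D}q\Big)\le\frac{900D^4}q,$$
and the word length is at most $k(4Dq+k\Lambda)\le3000D^5q$.

We have $p^4=O(\sqrt q)$ and $p^5=O(q)$. Take $q$ to be the least power of $2$ exceeding $c'(d/\eta)^8$, where $c'$ is a large absolute constant. Then the error lies in $\eta\mathcal B\subset\eta\mathcal C$, and the length is $O(d^5q^2)=O((d/\eta)^{21})$. ∎

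## 3. Estimates for periodic diffeomorphisms

Let $E$ be the Fréchet space of smooth $\mathbb Z^m$-periodic maps $\mathbb R^m\to\mathbb R^m$. Put $\|u\|_r=\max_{j\le r}\sup\|D^ju\|$, using operator norms. Let $\mathcal G$ be the group of diffeomorphisms $g$ of $\mathbb R^m$ with
$$\bar g:=g-\mathrm{id}\in E.$$
It is a topological group in the topology of $E$, and it contains $\mathrm{id}+u$ whenever $\|u\|_1<1$.

Throughout, $r\ge1$. Constants implied by $\lesssim$, and constants written $C_r$, depend only on $m$ and the orders of the norms involved.

We use the standard interpolation, composition and inversion inequalities [Hö, Appendix A], [Ha, §II.2]. For $0<b<S$ and $\|\bar g\|_1\le\frac12$,
$$\|u\|_{r+b}\lesssim\|u\|_r^{1-b/S}\|u\|_{r+S}^{b/S},\tag{5}$$
$$\|u\circ g\|_r\lesssim\|u\|_r+\|u\|_1\|\bar g\|_r,\qquad\|\overline{g^{-1}}\|_r\lesssim\|\bar g\|_r.\tag{6}$$
Write $u\circ g-u=\int_0^1\big(Du\circ(\mathrm{id}+t\bar g)\big)\bar g\,dt$. Then (6) and the product inequality $\|vw\|_r\lesssim\|v\|_r\|w\|_0+\|v\|_0\|w\|_r$ give
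$$\|u\circ g-u\|_r\lesssim\|u\|_{r+1}\|\bar g\|_0+\|u\|_2\|\bar g\|_r.\tag{7}$$

Fix an even smooth real function $\psi$, supported in $[-1,1]^m$ and equal to $1$ near $0$. Let $\Pi_n:E\to E$ be the Fourier multiplier with symbol $\psi(\cdot/n)$. It has rank at most $m(2n+1)^m$ and satisfies the usual smoothing inequalities
$$\|\Pi_nu\|_r\lesssim\|u\|_r,\qquad\|u-\Pi_nu\|_r\lesssim n^{-b}\|u\|_{r+b}.\tag{8}$$

**Lemma 2.** *Let $w=g_L^{\epsilon_L}\cdots g_1^{\epsilon_1}$, with $g_i\in\mathcal G$ and $\epsilon_i=\pm1$. Put $a_r=\max_i\|\bar g_i\|_r$. If $La_1\le\frac16$, then*
$$\|\bar w\|_r\lesssim La_r,\qquad\Big\|\bar w-\sum_i\epsilon_i\bar g_i\Big\|_r\lesssim L^2a_2a_{r+1}.$$

*Proof.* Put $h_i=g_i^{\epsilon_i}$, $w_0=1$ and $w_i=h_i\cdots h_1$. Then $\|\bar h_i\|_1\le2a_1$, $\|\bar h_i\|_r\lesssim a_r$, and
$$\bar w_i=\bar w_{i-1}+\bar h_i\circ w_{i-1}.$$
By induction, $\|\bar w_i\|_1\le3ia_1\le\frac12$. So (6) gives
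$$\|\bar w_i\|_r\le(1+C_ra_1)\|\bar w_{i-1}\|_r+C_ra_r.$$
Since $(1+C_ra_1)^L\le e^{C_r/6}$, the first estimate follows for every $w_i$.

The term $\bar h_i\circ w_{i-1}$ equals $\bar g_i\circ w_{i-1}$ if $\epsilon_i=1$, and $-\bar g_i\circ w_i$ if $\epsilon_i=-1$. Apply (7) to each term and sum. ∎

Let $R$ be the Fréchet space of maps $[0,1)\to E$ that are limits of step functions, uniformly in every norm. For $v\in R$, the equation
$$\phi_t(z)=z+\int_0^tv(\tau)(\phi_\tau(z))\,d\tau$$
has a unique solution. Write $\operatorname{ev}(v)=\phi_1\in\mathcal G$, and write $\exp v$ when $v$ is constant.

We use the standard theorem on dependence of ODE solutions on parameters, which needs no continuity in time:

**(ODE)** *The map $(\lambda,z)\mapsto\operatorname{ev}(\lambda v)(z)$ is smooth on $[0,1]\times\mathbb R^m$, and depends continuously on $v\in R$ in the $C^\infty$ topology.*

**Lemma 3.** *Let $N_j\to\infty$, and let $g_{j,1},\dots,g_{j,N_j}\in\mathcal G$. Let $v_j\in R$ equal $N_j\bar g_{j,i}$ on $[\frac{i-1}{N_j},\frac i{N_j})$. If $\|v_j(t)\|_1\le\frac16$ for all $j,t$, and $v_j\to v$ in $R$, then*
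$$g_{j,N_j}\cdots g_{j,1}\to\operatorname{ev}(v)\quad\text{in }\mathcal G.$$

*Proof.* The maps $g_{j,i}$ and $\exp\bar g_{j,i}$ differ uniformly by $O(N_j^{-2})$, and both have Lipschitz constant $1+O(N_j^{-1})$. So the product differs uniformly from $\operatorname{ev}(v_j)$ by $O(N_j^{-1})$. By (ODE), it converges uniformly to $\operatorname{ev}(v)$. By Lemma 2, the products are bounded in every norm. Interpolation then gives convergence in every norm. ∎

## 4. The iteration

Let $(K,x_0)$ be a compact path-connected pointed space. A map $f:K\to\mathcal G$ is *based* if it is continuous and $f(x_0)=1$. For continuous $u:K\to E$, write $\|u\|_r=\max_x\|u(x)\|_r$. All constants below are independent of $K$, $f$, $n$ and the subgroup $H$.

**Lemma 4 (splitting).** *There is an integer $b=b(m)\ge6$ with the following property. Let $H\subset\mathcal G$ be a subgroup, let $n\ge2$ be an integer, and let $f:K\to H$ be based with $\|\bar f\|_2\le n^{-b}$. Then $f=f_n\cdots f_1$ pointwise, for based maps $f_i:K\to H$ such that, for all $r$,*
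$$\|n\bar f_i\|_r\lesssim n^b\|\bar f\|_r,\qquad\|n\bar f_i-\bar f\|_r\lesssim n^{-1}\|\bar f\|_{r+b}.\tag{9}$$

*Proof.* Apply Lemma 1 to the direct product $\Gamma=H\times(E,+)$, with
$$\pi(g,u)=\Pi_nu,\qquad A=\{(f(x),\bar f(x))^{\pm1}:x\in K\},\qquad\eta=n^{-3}.$$
The set $A$ is path-connected because $f$ is based. The rank of $\Pi_n$ is polynomially bounded in $n$. So there is an integer $a=a(m)\ge2$ such that $nL\le n^a$ for all $n\ge2$. Put $b=2a+2$.

The point $y(x)=\Pi_n\bar f(x)/n$ lies in $\mathcal C$. Define $(f_i,u_i):K\to\Gamma$ by
$$(f_i,u_i)=s(y)\quad(i<n),\qquad(f_n,u_n)=(f,\bar f)\,s(y)^{-(n-1)}.$$
The maps $f_i$ are based, and $f=f_n\cdots f_1$.

Each $(f_i(x),u_i(x))$ lies in $A^{n^a}$. Thus $f_i(x)$ is a word of length $n^a$ in elements $g^{\pm1}$ with $g\in f(K)$, and $u_i(x)$ is the corresponding sum of the terms $\pm\bar g$. Since $n^a\|\bar f\|_1\le\frac16$, Lemma 2 applies. It gives $\|\bar f_i\|_r\lesssim n^a\|\bar f\|_r$, which implies the first estimate in (9). It also gives
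$$\|n\bar f_i-nu_i\|_r\lesssim n^{2a+1}\|\bar f\|_2\|\bar f\|_{r+1}\le n^{-1}\|\bar f\|_{r+1}.\tag{10}$$

Next, $\Pi_nu_i-y$ equals $\pi s(y)-y$ for $i<n$, and $-(n-1)(\pi s(y)-y)$ for $i=n$. Hence $\Pi_n(nu_i-\bar f)$ takes values in $n^2\eta\,\mathcal C=n^{-1}\mathcal C$. By (8), elements of $\mathcal C$ have $r$-norm $\lesssim\|\bar f\|_r$. Therefore
$$\|\Pi_n(nu_i-\bar f)\|_r\lesssim n^{-1}\|\bar f\|_r.\tag{11}$$

Finally, (8) gives
$$\|(1-\Pi_n)(nu_i-\bar f)\|_r\lesssim n^{-b}n^{a+1}\|\bar f\|_{r+b}\le n^{-1}\|\bar f\|_{r+b}.\tag{12}$$
Adding (10), (11) and (12) proves the second estimate. ∎

The first estimate in (9) loses no derivatives. This compensates for the loss in the second when we iterate.

**Proposition 5.** *There are an integer $S$ and $0<\varepsilon<1$, depending only on $m$, with the following property. Let $H\subset\mathcal G$ be a closed subgroup, and let $f:K\to H$ be based with $\|\bar f\|_{S+2}\le\varepsilon$. Then there is a continuous map $K\to R$, $x\mapsto\xi_x$, such that*
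$$\xi_{x_0}=0,\qquad\operatorname{ev}(\xi_x)=f(x),\qquad\operatorname{ev}(\lambda\xi_x)\in H\quad(0\le\lambda\le1).$$

*Proof.* Define
$$N_0=1,\qquad n_j=2\lceil N_j^{1/b}\rceil,\qquad N_{j+1}=n_jN_j,\qquad S=2b^2(b+1).$$
Then $N_j^{1/b}\le n_j\le4N_j^{1/b}$, and $N_j$ grows doubly exponentially.

**Construction.** Starting from $f_{0,1}=f$, we construct factorizations into based maps to $H$,
$$f=f_{j,N_j}\cdots f_{j,1}.$$
To pass from level $j$ to level $j+1$, split every factor into $n_j$ factors by Lemma 4. This is possible provided that
$$\|N_j\bar f_{j,i}\|_2\le4^{-b}\quad\text{for all }i.\tag{13}$$

Follow any chain of successive factors, as far as it has been constructed. Let $u_j=N_j\bar f_{j,i_j}$ be its rescaled terms, so that $u_0=\bar f$. By (9),
$$\|u_{j+1}\|_r\le C_rn_j^b\|u_j\|_r,\qquad\|u_{j+1}-u_j\|_r\le C_rN_j^{-1/b}\|u_j\|_{r+b}.$$
Doubly exponential growth gives $C_r^{\,j}\lesssim N_j$, uniformly in $j$. So the first inequality yields, for every $r$,
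$$\|u_j\|_r\le C_r^{\,j}N_j^b\|\bar f\|_r\lesssim N_j^{b+1}\|\bar f\|_r.\tag{14}$$

Fix $r$ and put $\mu_j=\max(\|u_j\|_r,\|\bar f\|_{r+S})$. Apply (5), using (14) at order $r+S$. Since $(b+1)b/S=1/(2b)$, we get
$$\|u_j\|_{r+b}\lesssim N_j^{1/(2b)}\mu_j .$$
Hence
$$\|u_{j+1}-u_j\|_r\le C'_rN_j^{-1/(2b)}\mu_j,\qquad\mu_{j+1}\le\big(1+C_r'N_j^{-1/(2b)}\big)\mu_j.$$
The infinite product $B_r=\prod_j(1+C_r'N_j^{-1/(2b)})$ converges and depends only on $m$ and $r$. Since $\mu_0=\|\bar f\|_{r+S}$, we obtain
$$\|u_j\|_r\le B_r\|\bar f\|_{r+S},\qquad\|u_{j+1}-u_j\|_r\lesssim N_j^{-1/(2b)}\|\bar f\|_{r+S}.\tag{15}$$

Take $\varepsilon=4^{-b}/B_2$. Then (15) with $r=2$ gives (13) at each constructed level. So the construction continues indefinitely, and (15) holds for all $j$ and $r$.

**The limit.** Let $\xi^j_x\in R$ equal $N_j\bar f_{j,i}(x)$ on $[\frac{i-1}{N_j},\frac i{N_j})$. The intervals at successive levels are nested in the same way as the factors. By (15), $\xi_x^j(t)$ therefore converges in every norm, uniformly in $x$ and $t$.

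The limit $\xi_x\in R$ depends continuously on $x$ and vanishes for $x=x_0$. By Lemma 3, $\operatorname{ev}(\xi_x)=f(x)$.

**The flows lie in $H$.** Fix $x$ and $t$. By construction, $\xi_x(t)=\lim N_j\bar h_j$ for elements $h_j\in H$ with $\|N_j\bar h_j\|_1\le\frac16$. For $0<\tau\le1$, Lemma 3 with constant step functions gives
$$h_j^{\lfloor\tau N_j\rfloor}\to\exp(\tau\xi_x(t)).$$
Since $H$ is closed, $\exp(\tau\xi_x(t))\in H$.

The step functions $\zeta_j(t)=\xi_x(\lfloor N_jt\rfloor/N_j)$ converge to $\xi_x$ in $R$, because
$$\sup_t\|\zeta_j(t)-\xi_x(t)\|_r\le2\sup_t\|\xi^j_x(t)-\xi_x(t)\|_r.$$
Each $\operatorname{ev}(\lambda\zeta_j)$ is a finite product of elements $\exp(\lambda\xi_x(t)/N_j)$, so it lies in $H$. By (ODE) and closedness, $\operatorname{ev}(\lambda\xi_x)\in H$. ∎

The field $\xi_x(t)$ need not be continuous in $t$. Nevertheless, by (ODE), the path $\lambda\mapsto\operatorname{ev}(\lambda\xi_x)$ is smooth and depends continuously on $x$.

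## 5. Proof of Theorem B

Embed $M$ properly in some $\mathbb R^m$. Scale and translate so that $Z\subset O=(0,1)^m$. Let $F$ be the Fréchet space of smooth maps $M\to\mathbb R^m$ vanishing off $Z$. Let $E'\subset E$ be the closed subspace of maps vanishing on $(M\cap O)\setminus Z$.

Restriction to $M\cap O$, followed by extension by zero, is a continuous linear map $E'\to F$. It is surjective: extend a map from $M$ to $\mathbb R^m$, multiply by a cutoff supported in $O$ and equal to $1$ on $Z$, and periodize.

By the Bartle–Graves–Michael theorem [BP, Ch. II, §7], a continuous linear surjection of Fréchet spaces has a continuous, possibly nonlinear, right inverse. Choose one, $\rho:F\to E'$. After subtracting $\rho(0)$, we may assume $\rho(0)=0$. Put
$$U=\{h\in\operatorname{Diff}_Z(M):\|\rho(h-\mathrm{id}_M)\|_{S+2}<\varepsilon\}.$$

Given $H$, let $\widetilde H\subset\mathcal G$ consist of the elements that agree on $M\cap O$ with some element of $H_Z$. That element is then unique. Since $H_Z$ preserves $M\cap O$, the set $\widetilde H$ is a subgroup.

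It is also closed. Indeed, suppose $g_k\in\widetilde H$ and $g_k\to g$ in $\mathcal G$. Then $g_k^{-1}\to g^{-1}$. So the corresponding elements of $H_Z$ and their inverses converge in $C^\infty$, and the limit lies in $H_Z$.

Apply Proposition 5 to the based map
$$f:K\to\widetilde H,\qquad f(h)=\mathrm{id}+\rho(h-\mathrm{id}_M).$$
Let $p_h(\lambda)\in H_Z$ be the element corresponding to $\operatorname{ev}(\lambda\xi_h)\in\widetilde H$. By Proposition 5 and (ODE), these paths have all the required properties. ∎

## 6. Proofs of Theorem A and Corollary C

**Proof of Theorem A.** Let $PH$ be the group of smooth paths $p:[0,1]\to H$ with $p(0)=1$, under pointwise multiplication. Let $\Omega H$ be the kernel of the endpoint homomorphism $e:PH\to H$.

Identify $p$ with the diffeomorphism $(t,z)\mapsto(t,p(t)z)$. Then $PH$ and $\Omega H$ are closed subgroups of $\operatorname{Diff}_c([0,1]\times M)$, and we give them the induced topology and diffeology. So the class of groups under consideration is stable under $\Omega$.

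*The continuous fibration.* We claim that $e$ is a Serre fibration. Let $\Phi:[0,1]^k\times[0,1]\to H$ be continuous, with a given lift $\widetilde\Phi(\cdot,0)$. The image of $\Phi$ lies in some $H_Z$. Take $U$ from Theorem B, and choose $0=t_0<\dots<t_l=1$ such that
$$h_i(x,t):=\Phi(x,t)\Phi(x,t_i)^{-1}\in U\qquad(t_i\le t\le t_{i+1}).$$
The image of $h_i$ is compact, path-connected and contains $1$. Theorem B supplies paths $p^{(i)}_h$ for $h$ in this image. The formula
$$\widetilde\Phi(x,t)=p^{(i)}_{h_i(x,t)}\,\widetilde\Phi(x,t_i)$$
extends the lift over the successive intervals, which proves the claim.

Every compact family in $PH$ is contracted by $p\mapsto p(\lambda\,\cdot)$. Hence $\operatorname{Sing}PH$ is contractible.

*The smooth fibration.* Choose a smooth $\chi:\mathbb R\to[0,1]$ with $\chi(0)=0$ and $\chi(1)=1$. The smooth homotopy $(\lambda,p)\mapsto p(\chi(\lambda)\,\cdot)$ shows that $\operatorname{Sing}^\infty PH$ is contractible.

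Let $\sigma:\mathbb A^k\to H$ be a simplex in the identity component of $\operatorname{Sing}^\infty H$, and let $v$ be a vertex of $\mathbb A^k$. Simplicial groups are Kan complexes, so $\sigma(v)=e(p)$ for some $p\in PH$. Then
$$x\longmapsto\big[t\mapsto\sigma(v+t(x-v))\,\sigma(v)^{-1}p(t)\big]$$
is a smooth lift of $\sigma$. Thus $\operatorname{Sing}^\infty e$ maps onto the identity component. Surjective homomorphisms of simplicial groups and inclusions of components are Kan fibrations. So $\operatorname{Sing}^\infty e$ is a Kan fibration, with fibre $\operatorname{Sing}^\infty\Omega H$.

*Comparison.* We prove by induction on $k$ that
$$\pi_k\operatorname{Sing}^\infty H\to\pi_k\operatorname{Sing}H$$
is bijective, simultaneously for all $M$ and all closed $H$.

For $k=0$, the map is a surjective homomorphism. Suppose a continuous path joins $1$ to $h$. Lifting it through $e$ gives $p\in PH$ with $p(1)=h$. Then $p\circ\chi$ is a smooth extended $1$-simplex from $1$ to $h$. So the kernel is trivial.

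For the inductive step, the two fibrations give a commutative square
$$\begin{array}{ccc}\pi_{k+1}\operatorname{Sing}^\infty H&\xrightarrow{\ \cong\ }&\pi_k\operatorname{Sing}^\infty\Omega H\\ \downarrow&&\downarrow\\ \pi_{k+1}\operatorname{Sing}H&\xrightarrow{\ \cong\ }&\pi_k\operatorname{Sing}\Omega H .\end{array}$$
The horizontal maps are bijective because the total spaces are contractible. The right map is bijective by the inductive hypothesis for $\Omega H$. Hence so is the left map.

Both complexes are simplicial groups, so they are Kan and it suffices to use the base point $1$. This proves $(*)$.

Finally, $H$ is a topological and diffeological group whose smooth simplices are continuous. The remaining assertions follow from [OT, Theorem 1.1 and Corollary 1.2]. ∎

**Proof of Corollary C.** Part 1 holds because $(*)$ gives an equivalence of fundamental groupoids.

For part 2, we first show that every continuous map $\Phi$ from a manifold to $H$ is continuous for the $D$-topology. Suppose not. After translating, there are a $D$-open set $V\ni1$ and points $x_n\to x$ with $\Phi(x)=1$ and $\Phi(x_n)\notin V$.

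Apply Theorem B to the image of a small closed ball around $x$. It gives smooth paths $p_n$ from $1$ to $\Phi(x_n)$, with common compact support, converging in $C^\infty$ to the constant path. Choose a smooth $\theta:\mathbb R\to[0,1]$ that is supported in $(1,2)$ and attains the value $1$. Define
$$\gamma(t)=p_n(\theta(2^nt))\quad\text{for }2^{-n}\le t\le2^{1-n},$$
and $\gamma(t)=1$ elsewhere. If we first pass to a sufficiently rapidly converging subsequence, then $\gamma$ is smooth. But $\gamma^{-1}(V)$ contains $0$ and no neighbourhood of $0$, a contradiction.

The $D$-topology is finer than the given topology. So the two topologies have the same singular simplices, and the same continuous cocycles and coboundaries over a manifold. By Theorem A and [K2, Corollary 1.2], the smooth homotopy groups of $H$ map isomorphically to those of its $D$-topology.

For any diffeological group with this property, [K1, Theorem 1.9] gives a bijection between the isomorphism classes of smooth and of continuous numerable principal bundles over a manifold. All locally trivial bundles over a manifold are numerable, so part 2 follows. ∎

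## 7. The hypotheses are needed

Suppose a nontrivial group $H$ is path-connected but has only constant smooth curves. Then its diffeology is discrete, so $\operatorname{Simp}(BH)$ localizes to an Eilenberg–MacLane space $K(H,1)$. The topological space $BH$, however, is simply connected. Thus both $(*)$ and the localization statement fail. We give two such groups.

**A non-closed subgroup of $\operatorname{Diff}(T^3)$.** Let $J\subset\mathbb C$ be the graph of a continuous nowhere differentiable function on $[0,1]$. Every smooth curve in $J$ is constant. Put $e_z(x)=e^{z\cos x}$, and let
$$H=\Big\{\sum n_ie_{z_i}:\ z_i\in J,\ n_i\in\mathbb Z,\ \sum n_i=0\Big\}\subset C^\infty(S^1,\mathbb C),$$
where the sums are finite. Its elements vanish at $x=\pi/2$. So the shears $(x,y)\mapsto(x,y+u(x))$ embed $H$ in $\operatorname{Diff}(S^1\times\mathbb C/\mathbb Z[i])$. Sliding all the $z_i$ to one point shows that $H$ is path-connected.

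The group $H$ is a countable union of compact sets. Each is specified by fixing nonzero integers $n_1,\dots,n_l$ and a positive integer $N$, and requiring $\operatorname{Re}(z_{i+1}-z_i)\ge1/N$. Let $\gamma$ be a smooth curve in $H$. By Baire's theorem, every interval has a subinterval that $\gamma$ maps into one of these sets.

For distinct $z_i$, the functions $e_{z_i}$ and $e_{z_i}\cos x$ are linearly independent. So $(z_i)\mapsto\sum n_ie_{z_i}$ is an injective immersion on the region $\operatorname{Re}z_1<\dots<\operatorname{Re}z_l$. On the subinterval, the $z_i$ are therefore continuous by compactness, and then smooth by the inverse function theorem. Hence they are constant. Thus $\gamma'$ vanishes on a dense set, and $\gamma$ is constant.

**A closed subgroup of $\operatorname{Diff}^k(T^2)$, for $1\le k<\infty$.** Hofmann's group $L^2([0,1],\mathbb Z)$ is closed in $L^2[0,1]$, and it is contracted by $u\mapsto u1_{[0,t]}$. Any smooth curve in it satisfies, locally,
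$$\|u_t-u_s\|_{L^1}\le\|u_t-u_s\|_{L^2}^2=O(|t-s|^2),$$
so it is constant.

By the Banach–Mazur theorem and $k$-fold integration, $L^2[0,1]$ embeds as a closed subspace of $\{u\in C^k(S^1):u(0)=0\}$. The shears $(x,y)\mapsto(x,y+u(x))$ then realize Hofmann's group as a closed subgroup of the Banach manifold $\operatorname{Diff}^k(T^2)$.
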